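\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\cent}{\operatorname{center}}
\newcommand{\ex}{\operatorname{Ex}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title{The minimal model program along a reduced boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambro and Koll\'ar proved that the minimal model program of a log canonical pair restricts to that of its reduced boundary, provided no log center inside this boundary lies in the exceptional locus. We give a short proof by blowing up points on a surface.
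\end{abstract}

\maketitle

Many inductive arguments pass from a pair $(X,D+\Delta)$ to the divisor $D$, and semi-log-canonical pairs are built by gluing along such divisors. In both settings one needs to know what a minimal model program (MMP) for $X$ does to $D$.

The usual method is to follow discrepancies on $D$, as in special termination \cite{Sho92, Fuj07} and in the MMP for families \cite[Sec.~3]{HMX18}. In this way Ambro and Koll\'ar found a condition under which the induced maps form an MMP for $D$ \cite[Thm.~7]{AK19}. They then used gluing theory to construct MMP steps for semi-log-canonical pairs \cite[Thm.~9]{AK19}; see also \cite{Has21}. Landi has recently obtained such steps without gluing theory, from a finite generation theorem \cite{Lan26}.

This note gives a simpler proof of the comparison theorem \cite[Thm.~7]{AK19}. The original proof introduces a larger class of maps, the sub-MMP steps. It establishes discrepancy inequalities for them, characterizes the MMP steps among them, shows that the maps induced on $D$ belong to this class, and finally carries a log center from $D$ to $X$ by adjunction. We replace all of this by one lemma on surfaces, which shows directly that {\it each step is an isomorphism of the ambient pairs at every codimension $1$ point of the new boundary.} The theorem then holds because the different is defined locally.

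Here is the precise problem.

\begin{ques}\label{ques}
Let $(X,D+\Delta)$ be an lc pair, projective over $S$, with $D$ reduced and $\Delta$ effective. Let $H$ be ample over $S$, and let
\[
(X,D+\Delta)=(X^0,D^0+\Delta^0)\stackrel{\phi^1}{\map}\cdots
\stackrel{\phi^m}{\map}(X^m,D^m+\Delta^m)
\]
be steps of the MMP with scaling of $H$ (Definition~\ref{step}). Write $\rho:\bar D^i\to D^i$ for the normalizations. When do the $\phi^i$ induce maps
\[
\phi^i_D:\bigl(\bar D^{i-1},\diff_{\bar D^{i-1}}\Delta^{i-1}\bigr)\map
\bigl(\bar D^{i},\diff_{\bar D^{i}}\Delta^{i}\bigr)
\]
that are the steps of the MMP for $(\bar D,\diff_{\bar D}\Delta)$ with scaling of $\rho^*H$?
\end{ques}

\begin{notation}\label{nota}
The base $S$ is essentially of finite type over a field of characteristic $0$. Pairs may be disconnected, and $\Delta$ may have components with coefficient $1$. The divisors $D^i,\Delta^i,H^i$ are the push-forwards of $D,\Delta,H$. We move $H$ in its $\q$-linear equivalence class so that its support contains no component of $D$.

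The different $\diff_{\bar D}\Delta$ is a $\q$-divisor on $\bar D$ whose formation commutes with restriction to open subsets of $X$. Apart from this, we use only the two facts that give Question~\ref{ques} its meaning: $(\bar D,\diff_{\bar D}\Delta)$ is an lc pair, and
\[
K_{\bar D}+\diff_{\bar D}\Delta\sim_{\q}\rho^*(K_X+D+\Delta).
\tag{\ref{nota}.1}
\]
For these see \cite[Sec.~4.1]{Kol13}.
\end{notation}

\begin{exmp}\label{exmp}
The surface case of \cite[Ex.~4.1]{AK19} shows both the obstruction and how we will find it. Let $D'$ be a smooth curve on a smooth projective surface $X'$. Let $X\to X'$ be the blow-up of a point $w\in D'$, with exceptional curve $C$, and let $D$ be the birational transform of $D'$. For $0<\epsilon\leq 1$ the map $(X,D+\epsilon C)\to (X',D')$ is an MMP step, but its restriction $(D',\epsilon w)\to (D',0)$ is not.

Blowing up $w$ once gives $C$. It has negative discrepancy for $(X,D+\epsilon C)$, but it does not lie in $D$. So we follow $D$ and blow up again, at $C\cap D$. The new curve $E$ satisfies
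\[
a(E,X,D+\epsilon C)=-\epsilon<0=a(E,X',D'),
\]
and its center on $X$ does lie in $D$.
\end{exmp}

\begin{defn}
A {\it log center} of an lc pair $(X,\Theta)$ is the center on $X$ of a divisor $E$ over $X$ with discrepancy $a(E,X,\Theta)<0$. The {\it exceptional locus} $\ex(\Phi)\subset X$ of a birational map $\Phi:X\map X'$ consists of the points at which $\Phi$ is not a local isomorphism.
\end{defn}

\begin{thm}[Ambro--Koll\'ar]\label{main}
In the situation of Question~\ref{ques}, set $\Phi^m:=\phi^m\circ\cdots\circ\phi^1$. Suppose that no log center of $(X,D+\Delta)$ is contained in $D\cap\ex(\Phi^m)$. Then $\phi^1_D,\dots,\phi^m_D$ are defined, and they are the steps of the MMP for $(\bar D,\diff_{\bar D}\Delta)$ with scaling of $\rho^*H$.
\end{thm}

Steps are understood in the sense of \cite[Def.~11]{AK19}, which we now recall. As there, a step may be an isomorphism.

\begin{defn}[MMP steps]\label{step}
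Let $(X,\Theta)$ and $(X',\Theta')$ be pure dimensional lc pairs, and let $f:X\to Z$ and $f':X'\to Z$ be projective, generically finite $S$-morphisms. A birational map $\phi:X\map X'$ over $Z$ is an {\it MMP step} if
\begin{enumerate}
\item $-(K_X+\Theta)$ and $K_{X'}+\Theta'$ are ample over $Z$, and
\item $f'$ contracts no divisor and $\phi_*\Theta=\Theta'$.
\end{enumerate}
It is a step {\it with scaling} of a $\q$-Cartier divisor $H$ if also
\begin{enumerate}\setcounter{enumi}{2}
\item $H$ and $-\phi_*H$ are ample over $Z$, and
\item for some $c\in\q$, the degree of $K_X+\Theta+cH$ is zero on the curves contracted by $f$ and positive on all other curves.
\end{enumerate}
Curves are taken to be proper, irreducible and lying over closed points of $S$. In a sequence of steps, the next one is taken with scaling of $\phi_*H$.
\end{defn}

The first lemma is the usual monotonicity of discrepancies \cite[3.38]{KM98}. A proof is included for completeness.

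\begin{lem}\label{mono}
Let $\phi:(X,\Theta)\map(X',\Theta')$ be an MMP step over $Z$, and let $E$ be a divisor over $X$. Then
\[
a(E,X,\Theta)\leq a(E,X',\Theta').
\]
If equality holds, then $\phi$ is an isomorphism between neighborhoods of the generic points of $\cent_XE$ and $\cent_{X'}E$, and $f,f'$ are quasi-finite at these points.
\end{lem}

\begin{proof}
Let $Y$ be the normalization of the graph of $\phi$ in $X\times_ZX'$, with projections $q,q',h$ to $X,X',Z$. Passing to the Stein factorization of $h$, we may assume that $Z$ is normal and $f,f',h$ are birational. Choose compatible canonical divisors and set
\[
F:=q^*(K_X+\Theta)-q'^*(K_{X'}+\Theta').
\]
Then $-F$ is $h$-ample by (\ref{step}.1), and $h_*F=0$ by (\ref{step}.2). Hence, for sufficiently divisible $r>0$, the sheaf $I:=h_*\cO_Y(-rF)$ is an ideal of $\cO_Z$ and $I\cdot\cO_Y=\cO_Y(-rF)$. Therefore
\[
a(E,X',\Theta')-a(E,X,\Theta)=\ord_EF=\tfrac1r\ord_EI\geq 0.
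\]
If equality holds, then $I=\cO_Z$ on a neighborhood $V$ of the generic point of $\cent_ZE$. Over $V$ the sheaf $\cO_Y$ is $h$-ample, so $h$ is finite there, and so are $f$ and $f'$. Since $V$ is normal, they are isomorphisms over $V$.
\end{proof}

The second lemma carries out the blow-ups of Example~\ref{exmp} in general. Testing a flip by a divisor over a codimension $2$ point is Shokurov's idea from the termination of $3$-fold flips \cite{Sho85}, and the minimal resolution is used as in the proof that terminal singularities are smooth in codimension $2$ \cite[5.18]{KM98}. What we add is to keep blowing up along the boundary, until the center on the {\it initial} model lies in the boundary too.

\begin{lem}\label{surf}
Let $X\map X'$ be a birational map of normal, proper $S$-schemes, with $X$ projective over $S$. Let $\Theta'\geq 0$ be a $\q$-divisor on $X'$ such that $K_{X'}+\Theta'$ is $\q$-Cartier. Let $P\subset X$ be a prime divisor whose birational transform $P'\subset X'$ is a divisor with coefficient $1$ in $\Theta'$.

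If $w\in P'$ is a point of codimension $2$ in $X'$, then there is a divisor $E$ over $X'$ such that
\[
\cent_{X'}E=\overline{\{w\}},\qquad \cent_XE\subset P,\qquad a(E,X',\Theta')\leq 0.
\]
\end{lem}

\begin{proof}
Divisors centered at $w$, and their discrepancies, can be read off from the normal surface $T:=\spec\cO_{X',w}$. For a resolution $\mu:Y\to T$ write
\[
K_Y+\Theta_Y=\mu^*(K_T+\Theta'|_T),
\]
and let $P_Y\subset Y$ be the birational transform of $P'$.

Start with the minimal resolution. Recall that $K_Y$ is then $\mu$-nef, and that an exceptional divisor with degree $\leq 0$ on every exceptional curve is effective \cite[Secs.~2.2 and 10.1]{Kol13}. The exceptional part of $\Theta_Y$ is numerically $-(K_Y+\mu^{-1}_*\Theta')$, so $\Theta_Y\geq 0$. This inequality survives the blow-up of any closed point $y\in P_Y$, because the new curve has coefficient
\[
\mult_y\Theta_Y-1\geq\mult_yP_Y-1\geq 0.
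\tag{\ref{surf}.1}
\]

Let $N$ be the normalization of the curve $P'|_T$, and fix a closed point $p\in N$. We repeatedly blow up the image $y\in P_Y$ of $p$, and claim that $\psi:Y\map X$ eventually becomes a morphism at $y$. Indeed, after shrinking $S$ we have $X\subset{\mathbb P}^n_S$ and $\psi=(u_0:\cdots:u_n)$, where the $u_j\in\cO_{Y,y}$ have no common factor. They do not all vanish on $P_Y$, so
\[
d:=\min_j\ \ord_p(u_j|_N)
\]
is a non-negative integer. If $d>0$, then all the $u_j$ vanish at $y$. After blowing up $y$ we can divide them by a local equation of the exceptional curve, and this lowers $d$. When $d=0$, some $u_j$ is a unit at $y$, which proves the claim.

Now $\psi$ maps the generic point of $P_Y$ into $P$, hence $\psi(y)\in P$. Blow up $y$ once more, and let $E$ be the exceptional curve. Its centers on $X'$ and $X$ are the closures of $w$ and $\psi(y)$, and $a(E,X',\Theta')\leq 0$ by (\ref{surf}.1).
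\end{proof}

\begin{say}[Proof of Theorem~\ref{main}]\label{pf}
Let $Z^i$ be the base of the step $\phi^i$. For a divisor $E$ over $X$ put $a_i(E):=a(E,X^i,D^i+\Delta^i)$. By Lemma~\ref{mono}, $a_0(E)\leq\cdots\leq a_m(E)$. We use the hypothesis in the following form (compare \cite[Lem.~21]{AK19}):
\[
\text{if $\cent_XE\subset D$ and $a_0(E)<0$, then $a_0(E)=\cdots=a_m(E)$.}
\tag{\ref{pf}.1}
\]
Indeed, $\cent_XE$ is then a log center contained in $D$, so $\Phi^m$ is a local isomorphism at its generic point. Since $D^m+\Delta^m=\Phi^m_*(D+\Delta)$, this gives $a_0(E)=a_m(E)$.

First apply (\ref{pf}.1) to the components of $D$, which have $a_0=-1$. By Lemma~\ref{mono}, each $\phi^i$ induces a birational map $\phi^i_D:\bar D^{i-1}\map\bar D^i$, and both sides are projective and generically finite over $Z^i$.

Next let $G\subset\bar D^i$ be a prime divisor, and let $w\in D^i$ be the image of its generic point. Then $w$ has codimension $2$ in $X^i$. Apply Lemma~\ref{surf} to $X\map X^i$ and a component of $D^i$ through $w$. We get a divisor $E$ with
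\[
\cent_{X^i}E=\overline{\{w\}},\qquad\cent_XE\subset D,\qquad a_i(E)\leq 0.
\]
If $a_{i-1}(E)<a_i(E)$, then $a_0(E)<0$, and (\ref{pf}.1) is contradicted. So $a_{i-1}(E)=a_i(E)$, and Lemma~\ref{mono} shows that
\[
\text{at $w$, the map $(\phi^i)^{-1}$ is a local isomorphism and $X^i\to Z^i$ is quasi-finite.}
\tag{\ref{pf}.2}
\]

In particular, $\bar D^i\to Z^i$ does not contract $G$. The local isomorphism identifies $D^i,\Delta^i,H^i$ with $D^{i-1},\Delta^{i-1},H^{i-1}$, so it also identifies the two differents near the generic point of $G$. As $G$ was arbitrary,
\[
(\phi^i_D)_*\diff_{\bar D^{i-1}}\Delta^{i-1}=\diff_{\bar D^i}\Delta^i
\quad\text{and}\quad
(\phi^i_D)_*\rho^*H^{i-1}=\rho^*H^i.
\]
Thus $\phi^i_D$ satisfies (\ref{step}.2), and the scaling divisors on the $\bar D^i$ are the $\rho^*H^i$. Ampleness and the signs of degrees on curves are preserved by pull-back along the finite morphisms $\bar D^j\to X^j$. So, by (\ref{nota}.1), conditions (\ref{step}.1), (\ref{step}.3) and (\ref{step}.4) pass from $\phi^i$ to $\phi^i_D$, with the same constant $c$. \qed
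\end{say}

\begin{rem}
The scaling plays no part in the proof of (\ref{pf}.2). Hence any sequence of MMP steps that satisfies the hypothesis on log centers restricts to a sequence of MMP steps. Statement (\ref{pf}.2) can also be recovered from the theorem itself, by \cite[Lem.~14 and Cor.~17]{AK19}. The simplification comes from proving it first, so that no discrepancies on $\bar D$ have to be compared.
\end{rem}

\end{document}
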